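\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cL{\mathcal L}
\newcommand\JCL{J_{\mathrm{CL}}}
\newcommand\av[1]{\langle #1\rangle}
\newcommand\np{\nabla_{\!\perp}}
\DeclareMathOperator\dv{div}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Child--Langmuir flow in three dimensions]
{Uniqueness of the Child--Langmuir flow in three dimensions and the current from a patchy cathode}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Steady flows of electrons emitted from rest between two parallel plates are studied in three space dimensions. We prove that the planar Child--Langmuir flow is the only one whose electric field vanishes on the cathode. No symmetry, periodicity or smallness is assumed, and trajectories may cross. For periodic flows we obtain the sharp lower bound for the mean current in terms of the mean square of the cathode field. It follows that a cathode which emits only from fine patches draws almost the Child--Langmuir current of its whole area, as has been observed in simulations. For a pattern of period $\delta$ the missing current is of exact order $\delta^{2/3}$. Such flows are shown to exist for every open periodic pattern when the electrons are guided by a strong magnetic field.
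\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the stationary Vlasov--Poisson system
\begin{equation}\label{VP}
\xi\cdot\nabla f+(\nabla\phi+\xi\times B)\cdot\nabla_\xi f=0,\qquad
\Delta\phi=\rho=\int f\,d\xi
\end{equation}
in the slab $\Omega=\{(x,y)\colon 0<x<1,\ y\in\R^2\}$. Here $f$ is the distribution of electrons, $\xi=(\xi_1,\xi_\perp)$ their velocity and $\phi$ the potential. The magnetic field $B$, which may be zero, is parallel to the normal $e_1$ of the plates. Electrons leave the cathode $x=0$ from rest and are absorbed by the anode $x=1$. The boundary conditions are
\begin{equation}\label{BC}
\phi(0,y)=0,\qquad \phi(1,y)=1,\qquad \phi_x(0,y)=0\ \text{ for }y\in S,
\end{equation}
where $S$ is the emitting part of the cathode. The last condition says that emission is limited by space charge. For $S=\R^2$, Child \cite{Child} and Langmuir \cite{Langmuir} found the solution
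\begin{equation}\label{CL}
\phi=x^{4/3},\qquad f=\tfrac49x^{-2/3}\,\delta_{\xi=\sqrt{2\phi}\,e_1},
\end{equation}
with current density $\JCL=4\sqrt2/9$. Its derivation presupposes that nothing depends on $y$. We ask whether this assumption can be removed, and how much current flows when $S$ is only a part of the cathode.

The one-dimensional kinetic problem and its limit of slow emission were analysed in \cite{DR,GR}. In several dimensions, weak solutions with prescribed inflow were constructed in \cite{Poupaud}, and uniqueness is known for certain subsonic Euler--Poisson flows with pressure \cite{BDX}. These results do not cover \eqref{BC}. For that problem, work on nonuniform emission has relied on approximate solutions \cite{Lau01,RL} and on computation \cite{Chernin20,Jassem,LCHZ,UL}; see \cite{LLC} for an account. A central observation of \cite{Chernin20,Jassem,UL} is that small patches covering a modest fraction of the cathode deliver a mean current density close to $\JCL$. The closest analytical argument is in \cite{CLL}. There the integral equation for a periodic array of electron sheets with positive emission energy is reduced to its one-dimensional counterpart as the period tends to zero. We know of no earlier proof of this observation for \eqref{BC}, and of no global uniqueness theorem for \eqref{BC} in more than one dimension.

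We first fix the notion of solution. Since the electrons start from rest, $f$ is a measure and $|\xi|^2=2\phi$ on its support. From the Vlasov equation we retain only the balance of charge and of normal momentum. These involve the vector measures
\[
j=(j_1,j_\perp)=\int\xi f\,d\xi,\qquad p=(p_1,p_\perp)=\int\xi_1\xi f\,d\xi .
\]
The force $\rho\phi_x$ is written as a divergence by means of Poisson's equation.

\begin{definition}\label{def:flow}
A \emph{flow} consists of a nonnegative measure $f$ on $\Omega\times\R^3$ and a function $\phi\in C(\overline\Omega)\cap H^1_{\rm loc}(\Omega)$ with $0\le\phi\le1$, $\phi(0,\cdot)=0$ and $\phi(1,\cdot)=1$, such that:
\begin{enumerate}[label={\rm(F\arabic*)}]
\item $f$ is concentrated on $\{|\xi|^2\le2\phi\}$.
\item In the sense of distributions in $\Omega$,
\[
\Delta\phi=\rho,\qquad \dv j=0,\qquad
\dv\big(p-\phi_x\nabla\phi+\tfrac12|\nabla\phi|^2e_1\big)=0 .
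\]
\item The measure $\mu=\rho+(1+|\nabla\phi|^2)\,dx\,dy$ has uniformly bounded mass on the columns $(0,1)\times Q$, where $Q$ is any unit square.
\item For every compact $K\subset\R^2$, as $t\searrow0$,
\[
\int_{(1-t,1)\times K}|\np\phi|^2\,dx\,dy+\int_{(1-t,1)\times K\times\R^3}(\xi_1)_-\,df=o(t).
\]
\end{enumerate}
We say that \emph{the field vanishes on} a measurable set $S\subset\R^2$ if $\phi(x,\cdot)/x\to0$ in $L^2(S\cap K)$ as $x\searrow0$, for every compact $K$.
\end{definition}

Condition (F3) bounds the charge and the field energy per unit area. Condition (F4) says that the anode carries no tangential field and sends no electrons back. The definition admits solutions of the pressureless Euler--Poisson system as well as flows with caustics, several streams or returning electrons. It also covers the model used in \cite{Chernin20,LLC,RL}, in which an infinite magnetic field keeps each electron on a line $y=\text{const}$. With emitted current $i(y)$, this model reads
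\begin{equation}\label{guided}
\Delta\phi=\rho=\frac{i(y)}{\sqrt{2\phi}},\qquad f=\rho\,\delta_{\xi=\sqrt{2\phi}\,e_1}.
\end{equation}

Our first result is that a flow whose field vanishes on the whole cathode coincides with \eqref{CL} (Theorem~\ref{thm:unique}). Thus the one-dimensionality in the Child--Langmuir law is a consequence of the equations.

The remaining results concern flows which are periodic in $y$, with mean current density $J$. Among all such flows with a given mean square of the cathode field, the planar one carries the least current (Theorem~\ref{thm:lower}). If $S$ is a fixed pattern of area fraction $\theta$, scaled to period $\delta$, and the cathode contains patches which do not emit, then
\begin{equation}\label{twothirds}
c\,\delta^{2/3}\le1-\frac J{\JCL}\le\Big(\frac3\theta\Big)^{5/3}\delta^{2/3},
\end{equation}
with $c>0$ depending on the pattern. We also construct a flow of the form \eqref{guided} for every open periodic $S$, so that \eqref{twothirds} is not vacuous (Corollary~\ref{cor:main}). We do not claim uniqueness when $S\ne\R^2$. Time-dependent and relativistic flows are not considered.

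The proofs use the integrals of $\phi^{3/2}$ and of $\phi^2$ over the planes $x=\text{const}$. Charge balance gives an ordinary differential inequality for the first, and momentum balance gives one for the second. Both are equalities for \eqref{CL}, and they bound the current from opposite sides. Differential inequalities for cross-sectional integrals go back to Carleman \cite{Carleman}. To dispense with periodicity we use a cutoff argument of the kind familiar from De Giorgi's conjecture \cite{AC,BCN}.

Section~\ref{sec:id} derives the cross-sectional identities, and Section~\ref{sec:unique} proves uniqueness. The bounds for the current are obtained in Section~\ref{sec:current} and the existence result in Section~\ref{sec:exist}. The examples in Section~\ref{sec:ex} show the role of the hypotheses.

\section{Cross-sectional identities}\label{sec:id}
Throughout this section $(\phi,f)$ is a flow. For a measure $m$ on $\Omega$ and a function $\eta(y)$, let $\av m_\eta$ be the measure $A\mapsto\int_{A\times\R^2}\eta\,dm$ on $(0,1)$. Functions are identified with measures, and $\av{m_\perp}_{\nabla\eta}$ is understood with the scalar product. A prime denotes the distributional derivative in $x$. Thus
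\[
\av{\Delta w}_\eta=\av w_\eta''+\av w_{\Delta\eta}.
\]
A \emph{weight} is a function $\eta\in C_c^\infty(\R^2)$ with $\eta\ge0$ and $\int\eta=1$. If the flow is periodic with respect to a lattice in $\R^2$, we also admit smooth periodic weights of mean one. Integrals in $y$ are then replaced by means over a period cell, and all proofs in this section remain the same. For the weight $\eta=1$ we omit the subscript.

Put $g=\frac13(2\phi)^{3/2}$. For a weight $\eta$ define
\begin{gather*}
M=\av g_\eta,\qquad H=\av{\phi^2}_\eta,\\
J_\eta=\av{j_1}_\eta,\qquad
\Pi_\eta=\av{p_1-\tfrac12\phi_x^2+\tfrac12|\np\phi|^2}_\eta .
\end{gather*}
Quotients with denominator $\sqrt{2\phi}$ are set to zero where $\phi=0$.

\begin{lem}\label{lem:basic}
Every flow has the following properties.
\begin{enumerate}
\item $\phi\le x$.
\item $\Delta\phi^2=2\phi\rho+2|\nabla\phi|^2$ and $\Delta g=\sqrt{2\phi}\,\rho+|\nabla\phi|^2/\sqrt{2\phi}$.
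\item $J_\eta$ and $\Pi_\eta$ are functions of bounded variation on $(0,1)$, and
\[
J_\eta'=\av{j_\perp}_{\nabla\eta},\qquad \Pi_\eta'=\av{p_\perp-\phi_x\np\phi}_{\nabla\eta}.
\]
In particular, $J$ and $\Pi$ are constant for a periodic flow.
\end{enumerate}
\end{lem}
\begin{proof}
(1) is the maximum principle for bounded subharmonic functions in a slab.

(2) The mollifications of $\phi$ converge locally uniformly and in $H^1_{\rm loc}$, and their Laplacians converge weakly to $\rho$ as measures. Hence $\Delta\Phi(\phi)=\Phi'(\phi)\rho+\Phi''(\phi)|\nabla\phi|^2$ for $\Phi\in C^2([0,1])$. This gives the first formula. For the second, take $\Phi(z)=\frac13(2z+\varepsilon)^{3/2}$. Since $\nabla\phi=0$ almost everywhere on $\{\phi=0\}$, we may let $\varepsilon\searrow0$ by monotone convergence.

(3) Test the two balance laws with $\chi(x)\eta(y)$. The right hand sides are finite measures by (F1) and (F3).
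\end{proof}

The deviation of a flow from \eqref{CL} will be measured by
\begin{equation}\label{nu}
\nu=\big(\sqrt{2\phi}\,\rho-j_1\big)+\frac1{\sqrt{2\phi}}\Big|\nabla\phi-\frac{4\phi}{3x}e_1\Big|^2 .
\end{equation}
Both terms are nonnegative, since $|j|\le\sqrt{2\phi}\,\rho$ by (F1). Expanding the square and using Lemma~\ref{lem:basic}(2), we find
\begin{equation}\label{Lg}
\cL g:=\Delta g-\frac4{3x}g_x+\frac4{3x^2}g=j_1+\nu .
\end{equation}
This equation can be integrated in $x$. Let $k(x)=2(x^{-1/3}-1)$, so that $k>0$ on $(0,1)$ and $\int_0^1k=1$.

\begin{lem}\label{lem:rep}
Let $F$ be the measure $J_\eta+\av\nu_\eta-\av g_{\Delta\eta}$. Then
\begin{equation}\label{rep}
M(x)=3x\int_0^x\Big(\big(\tfrac xs\big)^{1/3}-1\Big)\,dF(s),\qquad \int_0^1k\,dF=\JCL .
\end{equation}
In particular, a periodic flow satisfies
\begin{equation}\label{deficit}
\JCL-J=\int_0^1k\,d\av\nu\ge0 .
\end{equation}
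\end{lem}
\begin{proof}
We have $0\le g\le x^{3/2}$ and $\Delta g\ge0$. Hence $M+Cx^{7/2}$ is convex for a suitable $C$. It is also nonnegative and $O(x^{3/2})$, so $M'=O(x^{1/2})$ as $x\searrow0$. By \eqref{Lg},
\[
\Big(M'-\frac{4M}{3x}\Big)'=F,\qquad \big(x^{-1/3}M'-x^{-4/3}M\big)'=x^{-1/3}F .
\]
Both brackets tend to zero at $x=0$, and $F$ is the sum of a bounded function and a nonnegative measure. We may therefore integrate both equations from $0$ to $x$. Eliminating $M'$ gives the first formula in \eqref{rep}. The second follows as $x\nearrow1$ by monotone convergence, because $M(1)=2\sqrt2/3$.
\end{proof}

Next we identify the momentum flux at the cathode. No regularity up to the boundary is needed.

\begin{lem}\label{lem:cathode}
The limit $a_\eta=\lim_{x\searrow0}\sqrt{H(x)}/x$ exists and lies in $[0,1]$. Moreover, $H'(x)=O(x)$ as $x\searrow0$, and $\Pi_\eta(0+)=-\frac12a_\eta^2$.
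\end{lem}
\begin{proof}
By Lemma~\ref{lem:basic}, $0\le H\le x^2$ and
\begin{equation}\label{Hpp}
H''=2\av{\phi\rho+|\nabla\phi|^2}_\eta-\av{\phi^2}_{\Delta\eta},
\end{equation}
where the last term is $O(x^2)$. Thus $\widetilde H=H+Cx^4$ is convex for a suitable $C$, and $H'=O(x)$. We apply the Cauchy--Schwarz inequality to $\phi=\int_0^x\phi_x$ and integrate \eqref{Hpp}. For almost all $x$ this gives
\begin{equation}\label{chain}
\frac{H(x)}{x^2}\le\frac1x\int_0^x\av{\phi_x^2}_\eta
\le\frac1x\int_0^x\av{\phi\rho+|\nabla\phi|^2}_\eta=\frac{H'(x)}{2x}+O(x^2).
\end{equation}
It follows that $(H/x^2)'\ge-Cx$, so the limit $a_\eta$ exists.

For $t>1$, convexity gives $\widetilde H'(x)\le(\widetilde H(tx)-\widetilde H(x))/((t-1)x)$. Letting $x\searrow0$ and then $t\searrow1$, we get $\limsup H'(x)/(2x)\le a_\eta^2$. Hence all members of \eqref{chain} tend to $a_\eta^2$. The mean of $\av{\phi_x^2}_\eta$ over $(0,x)$ therefore tends to $a_\eta^2$, while the means of $\av{\phi\rho}_\eta$ and $\av{|\np\phi|^2}_\eta$ tend to zero. Since $0\le p_1\le2\phi\rho$, the last assertion follows.
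\end{proof}

The transverse part of the flow is measured by
\[
D=\int|\xi_\perp|^2f\,d\xi+|\np\phi|^2 .
\]
Note that $H'(1-)$ exists, by \eqref{Hpp} and (F3).

\begin{lem}\label{lem:mom}
As measures on $(0,1)$,
\begin{equation}\label{Hineq}
H''\ge\tfrac52\av{\phi_x^2}_\eta+\Pi_\eta+\av D_\eta-\av{\phi^2}_{\Delta\eta}.
\end{equation}
At the anode,
\begin{equation}\label{anode}
\Pi_\eta(1-)+\tfrac18H'(1-)^2\le\sqrt2\,J_\eta(1-).
\end{equation}
\end{lem}
\begin{proof}
By (F1), $2\phi\rho\ge p_1+\int|\xi_\perp|^2f\,d\xi$. We insert this in \eqref{Hpp} and express $\av{p_1}_\eta$ through $\Pi_\eta$. This gives \eqref{Hineq}.

Since $H'=2\av{\phi\phi_x}_\eta$ and $H\le1$, we have $H'^2\le4\av{\phi_x^2}_\eta$. Further, $|\xi_1|\le\sqrt2$ implies $\xi_1^2\le\sqrt2\,(\xi_1+2(\xi_1)_-)$. Consequently,
\[
\Pi_\eta+\tfrac18H'^2\le\sqrt2\,J_\eta+\Big\langle2\sqrt2\int(\xi_1)_-f\,d\xi+\tfrac12|\np\phi|^2\Big\rangle_\eta .
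\]
Averaging over $(1-t,1)$ and using (F4) proves \eqref{anode}.
\end{proof}

\section{Uniqueness of the space-charge-limited flow}\label{sec:unique}
In this section the flow need not be periodic. For $0\le\eta\in C_c^\infty(\R^2)$ put
\begin{align*}
\cD(\eta)&=\int_\Omega\eta\,dD,\\
\cE(\eta)&=\int_{\Omega\times\R^3}|\nabla\eta|\,|\xi_\perp|\,df+\int_\Omega|\nabla\eta|\,(1+|\phi_x|)\,|\np\phi|\,dx\,dy .
\end{align*}
Both are finite by (F3). The second quantity controls all terms that contain derivatives of the weight.

\begin{lem}\label{lem:pinch}
If the field vanishes on $\R^2$, then for every weight $\eta$
\[
\JCL+\tfrac{\sqrt2}3\cD(\eta)-4\cE(\eta)\le J_\eta(1-)\le\JCL+4\cE(\eta).
\]
\end{lem}
\begin{proof}
By Lemma~\ref{lem:basic}(3), the total variations of $J_\eta$ and $\Pi_\eta$ are at most $\cE$ and $\sqrt2\,\cE$, respectively.

We start with the right inequality. We have $\av g_{\Delta\eta}=-\av{\sqrt{2\phi}\,\np\phi}_{\nabla\eta}$, and $k\sqrt{2\phi}\le3$ because $\phi\le x$. Hence \eqref{rep} gives $\int_0^1kJ_\eta\,dx\le\JCL+3\cE$. Since $J_\eta\ge J_\eta(1-)-\cE$, the claim follows.

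For the left inequality, note that $a_\eta=0$. Lemma~\ref{lem:cathode} thus gives $\Pi_\eta\ge-\sqrt2\,\cE$ on $(0,1)$. Expanding $\av{(\phi_x-4\phi/(3x))^2}_\eta\ge0$, we obtain
\[
\tfrac52\av{\phi_x^2}_\eta\ge\frac{10}{3x}H'-\frac{40}{9x^2}H .
\]
We insert this in \eqref{Hineq} and multiply by $x^{-2/3}$:
\[
\Big(x^{-2/3}H'-\tfrac83x^{-5/3}H\Big)'\ge x^{-2/3}\Big(\av D_\eta-\sqrt2\,\cE+2\av{\phi\np\phi}_{\nabla\eta}\Big).
\]
The bracket on the left is $O(x^{1/3})$ at the cathode. Since $x^{-2/3}\ge1$ and $x^{-2/3}\phi\le1$, integration over $(0,1)$ yields
\[
H'(1-)-\tfrac83\ge\cD-(3\sqrt2+2)\,\cE .
\]
Now use \eqref{anode} and the elementary inequality $\frac18z^2\ge\frac89+\frac23(z-\frac83)$. We get
\[
\sqrt2\,J_\eta(1-)\ge\tfrac89+\tfrac23\cD-\big(3\sqrt2+\tfrac43\big)\cE .
\]
As $\sqrt2\,\JCL=\frac89$ and $\frac43<\sqrt2$, this is the left inequality.
\end{proof}

\begin{theorem}\label{thm:unique}
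The only flow whose field vanishes on $\R^2$ is the Child--Langmuir flow \eqref{CL}.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:pinch} gives $\cD(\eta)\le17\,\cE(\eta)$. Both sides are homogeneous in $\eta$, so the normalization of $\eta$ can be dropped. Take $\eta=\zeta^2$ with $\zeta\in C_c^\infty(\R^2)$. By the Cauchy--Schwarz inequality,
\[
\cE(\zeta^2)\le C\,\cD(\zeta^2)^{1/2}\Big(\int_\Omega|\nabla\zeta|^2d\mu\Big)^{1/2},
\]
and therefore
\[
\int_\Omega\zeta^2\,dD\le C\int_\Omega|\nabla\zeta|^2\,d\mu .
\]
Choose $\zeta(y)=\chi(\log|y|/\log R)$, where $\chi$ is smooth, equals $1$ on $(-\infty,1]$ and vanishes on $[2,\infty)$. Then $\nabla\zeta$ is supported in $R\le|y|\le R^2$ and bounded there by $C/(|y|\log R)$. Summing over unit squares and using (F3), we see that the right hand side is at most $C/\log R$. Letting $R\to\infty$ gives $D=0$.

Thus $\np\phi=0$ and $\xi_\perp=0$ $f$-almost everywhere. For every weight we now have $\cE(\eta)=0$ and $\av g_{\Delta\eta}=0$. Hence $J_\eta$ is constant, and $J_\eta\ge\JCL$ by Lemma~\ref{lem:pinch}. The second formula in \eqref{rep} then forces $\av\nu_\eta=0$. Since $\eta$ is arbitrary, both terms in \eqref{nu} vanish. The second gives $\phi_x=4\phi/(3x)$ almost everywhere; on $\{\phi=0\}$ this holds trivially. Hence $\phi=x^{4/3}$. The first term, together with (F1), gives $\xi=\sqrt{2\phi}\,e_1$ $f$-almost everywhere.
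\end{proof}

\section{Bounds for the current}\label{sec:current}
From now on all flows are periodic. Let $h=\av{\phi^2}^{1/2}$. The number $a=\lim_{x\searrow0}h(x)/x\in[0,1]$ is the root mean square of the cathode field.

\begin{lem}\label{lem:h}
The function $h$ is convex and nondecreasing, $J\ge0$, and the one-sided derivatives of $h$ satisfy
\begin{equation}\label{first}
h'^2\le a^2+2J\sqrt{2h}\qquad\text{on }(0,1).
\end{equation}
\end{lem}
\begin{proof}
By \eqref{Hpp}, $H=h^2$ is convex. Since $H\ge0=H(0)$, the set where $h>0$ is an interval $(x_0,1]$. There $H''=2hh''+2h'^2$, and $h'^2\le\av{\phi_x^2}$ by the Cauchy--Schwarz inequality. Hence \eqref{Hpp} gives $h''\ge0$ on $(x_0,1)$. It follows that $h$ is convex and nondecreasing on $[0,1]$.

By Lemma~\ref{lem:cathode}, $\Pi=-a^2/2$. Thus \eqref{Hineq} implies
\[
4hh''\ge h'^2-a^2\qquad\text{on }(x_0,1).
\]
The same inequality holds for the density $h''_{\rm ac}$ of the absolutely continuous part of $h''$. As $h'^2$ is nondecreasing, its distributional derivative is at least $2h'h''_{\rm ac}$. Therefore
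\[
\Big(\frac{h'^2-a^2}{\sqrt h}\Big)'\ge\frac{h'}{2h^{3/2}}\big(4hh''_{\rm ac}-h'^2+a^2\big)\ge0 .
\]
The limit of this nondecreasing quotient at $x=1$ is $\frac14H'(1-)^2+2\Pi$. It is nonnegative because $h'(1-)\ge1\ge a$, and it is at most $2\sqrt2\,J$ by \eqref{anode}. This proves $J\ge0$ and \eqref{first} on $(x_0,1)$. For $0<x\le x_0$ the inequality is trivial or follows by passing to the limit.
\end{proof}

Equality holds in \eqref{first} for the classical planar flows with cathode field $a$, see e.g.\ \cite{RJL}. To describe them, put
\[
w=\sqrt{1+3a},\qquad J^a=\tfrac14(2-w)(1+w)^2\JCL,\qquad T=\frac{3\sqrt2}{1+w}.
\]
Let the electrons move according to $x(s)=as^2/2+J^as^3/6$, $0\le s\le T$, and set $\phi=\dot x^2/2$. One checks that $x(T)=1$ and $\dot x(T)=\sqrt2$. Moreover, $\phi_x=a+J^as$ and $\phi_{xx}=J^a/\sqrt{2\phi}$. This is a flow with current $J^a$, and $\phi_x^2=a^2+2J^a\sqrt{2\phi}$. In particular,
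\begin{equation}\label{planar}
\int_0^1\big(a^2+2J^a\sqrt{2z}\,\big)^{-1/2}dz=1 .
\end{equation}

\begin{theorem}\label{thm:lower}
A periodic flow with root mean square cathode field $a$ satisfies
\[
J\ge J^a\ge\big(1-\tfrac{27}{16}a^2\big)\JCL .
\]
The first inequality is sharp for every $a\in[0,1]$.
\end{theorem}
\begin{proof}
If $J<J^a$, then \eqref{first} gives $h'<(a^2+2J^a\sqrt{2h})^{1/2}$ wherever $h>0$. The substitution $z=h(x)$ then shows that the integral in \eqref{planar} is less than $1$, a contradiction. The planar flows attain the bound. Finally,
\[
1-\frac{J^a}{\JCL}=\frac{(w-1)^2(w+2)}4=\frac{9(w+2)}{4(w+1)^2}\,a^2\le\frac{27}{16}\,a^2 .\qedhere
\]
\end{proof}

On a patchy cathode the field is prescribed only on $S$. We now show that it is small on the rest of the cathode as well. A measurable set $S$ is called \emph{$(\theta,\delta)$-thick}, where $0<\theta\le1$, if $|S\cap Q|\ge\theta|Q|$ for every square $Q$ of side $\delta$ parallel to the axes.

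\begin{theorem}\label{thm:thick}
Let a flow and a $(\theta,\delta)$-thick set $S$ be periodic with respect to the same, arbitrary lattice. If the field vanishes on $S$, then
\[
1-\frac J{\JCL}\le\Big(\frac3\theta\Big)^{5/3}\delta^{2/3}.
\]
\end{theorem}
\begin{proof}
Put $\ell=\delta/\sqrt\theta$. If $\ell\ge1$, the claim follows from $J\ge0$. Let $\ell<1$ and $A=h(\ell)/\ell$.

Let $v$ be the periodic harmonic function in $0<x<\ell$ which agrees with $\phi$ on both boundary planes, and let $e=v_x(0,\cdot)$. We have $0\le\phi\le v$, and the field vanishes on $S$. Hence $a\le\|e\,1_{S^c}\|$, where $\|\cdot\|$ is the root mean square over a period cell. The Fourier coefficient of $e$ at frequency $\kappa$ is that of $\phi(\ell,\cdot)/\ell$ multiplied by $t/\sinh t$, with $t=|\kappa|\ell$. Since $\sinh^2t\ge t^2(1+t^2/3)$, Parseval's identity gives
\begin{equation}\label{parseval}
\|e\|^2+\tfrac13\ell^2\|\nabla e\|^2\le A^2 .
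\end{equation}

On a square $Q$ of side $\delta$, split $e$ into its mean and the remainder. Thickness and Poincar\'e's inequality yield
\[
\|e\|_{L^2(Q\setminus S)}\le\sqrt{1-\theta}\,\|e\|_{L^2(Q)}+\frac\delta\pi\|\nabla e\|_{L^2(Q)} .
\]
Taking the root mean square over all translates of $Q$, we get $a\le\sqrt{1-\theta}\,\|e\|+\frac\delta\pi\|\nabla e\|$. By \eqref{parseval} and the Cauchy--Schwarz inequality,
\[
a^2\le\Big(1-\theta+\frac{3\delta^2}{\pi^2\ell^2}\Big)A^2\le\big(1-\tfrac23\theta\big)A^2 .
\]

On the other hand, $A\le h'(\ell+)$ by convexity, and $2\sqrt2\,J\le\frac{16}9$ by \eqref{deficit}. Thus \eqref{first} gives
\[
\tfrac23\theta A^2\le A^2-a^2\le\tfrac{16}9\sqrt{A\ell}.
\]
We conclude that $a^2\le A^2\le(8/3)^{4/3}\theta^{-5/3}\delta^{2/3}$. Theorem~\ref{thm:lower} completes the proof.
\end{proof}

The exponent $2/3$ cannot be improved. We say that an open set $U\subset\R^2$ \emph{does not emit} if $J_\eta(0+)=0$ for all weights supported in $U$.

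\begin{theorem}\label{thm:optimal}
Let $U$ be a nonempty, open, $\Z^2$-periodic set. There is $c>0$ with the following property. If $\delta\le1/8$ and a flow is $\delta\Z^2$-periodic and does not emit from $\delta U$, then $\JCL-J\ge c\,\delta^{2/3}$.
\end{theorem}
\begin{proof}
Write $\JCL-J=\varepsilon\delta^{2/3}$. By \eqref{deficit}, $\varepsilon\ge0$. We may assume $\varepsilon\le1$, so that $J\ge1/3$. Constants $C$ depend only on $U$.

Since $k(x)\ge x^{-1/3}$ for $x\le1/8$, formula \eqref{deficit} gives
\begin{equation}\label{small}
\int_0^\delta x^{-1/3}\,d\av\nu\le\varepsilon\delta^{2/3},\qquad\int_0^\delta d\av\nu\le\varepsilon\delta .
\end{equation}
By \eqref{rep}, $\av g\le\frac32J\delta^2+3\varepsilon\delta^2\le4\delta^2$ on $(0,\delta)$. As $\np g=\sqrt{2\phi}\,\np\phi$, it follows from \eqref{nu} that
\begin{equation}\label{gsmall}
\int_0^\delta\av{|\np g|}\le\Big(\int_0^\delta3\av g\Big)^{1/2}\Big(\int_0^\delta d\av\nu\Big)^{1/2}\le C\sqrt\varepsilon\,\delta^2 .
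\end{equation}
Next let $\sigma=\sqrt{2\phi}\,\rho$ and write $j=q\sigma$ with $|q|\le1$. Then $|q_\perp|^2\le2(1-q_1)$ and $(1-q_1)\sigma\le\nu$. Also $\int_0^\delta d\av\sigma\le J\delta+\varepsilon\delta\le2\delta$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{jsmall}
\int_0^\delta d\av{|j_\perp|}\le2\sqrt\varepsilon\,\delta .
\end{equation}

Fix a $\Z^2$-periodic weight $\omega$ supported in $U$ and let $\eta(y)=\omega(y/\delta)$. Since $J_\eta(0+)=0$, Lemma~\ref{lem:basic}(3) and \eqref{jsmall} show that $|J_\eta|\le C\sqrt\varepsilon$ on $(0,\delta)$. Now test \eqref{Lg} with
\[
\Theta(x,y)=\chi(x/\delta)\,(1-\eta(y)),
\]
where $\chi\in C_c^\infty(0,1)$ is a fixed nonnegative function with integral one. By \eqref{small},
\[
\int_0^\delta\av{g\,\cL^*\Theta}=\int_0^\delta\chi(x/\delta)(J-J_\eta)\,dx+\int_0^\delta d\av{\Theta\nu}\ge\delta\big(\tfrac13-C\sqrt\varepsilon\big).
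\]
Here $\cL^*$ is the formal adjoint of $\cL$. The function $\cL^*\Theta$ is bounded by $C\delta^{-2}$ and has mean zero in $y$ for every $x$. We may therefore replace $g$ by $g-\av g$ on the left. By Poincar\'e's inequality on a period cell and \eqref{gsmall}, the left hand side is at most $C\sqrt\varepsilon\,\delta$. Hence $\frac13\le C\sqrt\varepsilon$, as required.
\end{proof}

\section{Existence of flows from a patchy cathode}\label{sec:exist}
Let $S\subset\R^2$ be open and periodic. We construct a solution of \eqref{guided} from approximations in which the emitted current is a large multiple of the cathode field. Choose smooth periodic functions $0\le\chi_n\le1$ supported in $S$, such that on each compact subset of $S$ we have $\chi_n=1$ for large $n$.

\begin{lem}\label{lem:approx}
For every $n\ge1$ there is a periodic function $\phi_n\in W^{2,4}_{\rm loc}(\overline\Omega)\subset C^1(\overline\Omega)$ with $\phi_n(0,\cdot)=0$, $\phi_n(1,\cdot)=1$ and $x^2/2\le\phi_n\le x$ which solves
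\[
\Delta\phi_n=\frac{i_n(y)}{u_n},\qquad u_n=\sqrt{2\phi_n+n^{-2}},\qquad i_n=n\chi_n\,\partial_x\phi_n(0,\cdot).
\]
For every disc $B_r\subset\R^2$ of radius $r\le1/4$,
\begin{equation}\label{morrey}
\int_{B_r}i_n\,dy\le Cr^{3/2},
\end{equation}
with $C$ independent of $n$.
\end{lem}
\begin{proof}
For periodic $\phi\in C^1(\overline\Omega)$ put $E=\phi_x(0,\cdot)$ and
\[
R[\phi]=n\chi_n\min(E_+,1)\Big(2\int_0^x(\phi_x)_+\,ds+n^{-2}\Big)^{-1/2}.
\]
Then $0\le R[\phi]\le n^2$, and $R$ is continuous from $C^1$ to $L^\infty$. Map $\phi$ to the periodic solution of $\Delta\tilde\phi=R[\phi]$ with boundary values $0$ and $1$. By the $W^{2,4}$ estimate this map is continuous on $C^1$ and has relatively compact range. Schauder's theorem provides a fixed point $\phi$.

Since $\phi$ is subharmonic, $\phi\le x$. Hence $E\le1$ and $\phi_x(1,\cdot)\ge1$. Since $R[\phi]$ is nonincreasing in $x$, the function $\phi_x$ is superharmonic. Suppose that its minimum over $\overline\Omega$ is negative. By the strong minimum principle the minimum is not attained in $\Omega$, so it is attained at a point $(0,y_0)$ with $E(y_0)<0$. For $y$ near $y_0$ we have $R[\phi]=0$. The odd reflection of $\phi$ is thus harmonic near $(0,y_0)$, and its $x$-derivative has a local minimum there. Hence $\phi_x$ is constant near this point, and the minimum is attained in $\Omega$ after all.

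This contradiction shows that $E\ge0$. The minimum principle now gives $\phi_x\ge x$. Therefore $\phi\ge x^2/2$, and all truncations in $R[\phi]$ are inactive. We set $\phi_n=\phi$.

For $r\le n^{-2}$, estimate \eqref{morrey} follows from $i_n\le n$. For $n^{-2}\le r\le1/4$, test the equation with a cutoff which equals $1$ on $(r,2r)\times B_r$ and is supported in $(r/2,3r)\times B_{2r}$. Since $0\le\phi_n\le3r$ there, the integral of $\Delta\phi_n$ over the smaller cylinder is at most $Cr^2$. On that cylinder $u_n\le\sqrt{5r}$, and \eqref{morrey} follows.
\end{proof}

In the limit, a layer of charge could concentrate on the cathode and destroy the boundary condition. The momentum balance rules this out.

\begin{theorem}\label{thm:exist}
For every open periodic set $S$ there is a periodic flow of the form \eqref{guided} whose field vanishes on $S$. Here $i$ is a nonnegative measure supported in $\overline S$. In particular, $\R^2\setminus\overline S$ does not emit.
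\end{theorem}
\begin{proof}
Let $\alpha>0$. Since $u_n\ge x$, estimate \eqref{morrey} shows that $\Delta\phi_n$, restricted to $\{x\ge\alpha/2\}$, has mass at most $C_\alpha r^{5/2}$ in every ball of radius $r\le1/4$. In $\R^3$, the Newtonian potential of a compactly supported measure with this growth is of class $C^{1,1/2}$. After odd reflection of $\phi_n-1$ at the anode, it follows that $\phi_n$ is bounded in $C^{1,1/2}([\alpha,1]\times\R^2)$.

Along a subsequence, $\phi_n\to\phi$ in $C^1$ on each of these sets, and $i_n\,dy$ converges weakly to a measure $i$ supported in $\overline S$. We have $x^2/2\le\phi\le x$, so $\phi\in C(\overline\Omega)$. The identity $\partial_x(i_nu_n)=\partial_x\phi_n\,\Delta\phi_n$ can be written as
\begin{equation}\label{momn}
\dv\big(i_nu_ne_1-\partial_x\phi_n\nabla\phi_n+\tfrac12|\nabla\phi_n|^2e_1\big)=0 .
\end{equation}
Passing to the limit in this equation and in Poisson's equation, we obtain \eqref{guided}, (F1) and (F2). Condition (F4) holds because $\xi_1\ge0$ and $\phi$ is $C^1$ up to the anode.

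The function $H_n=\av{\phi_n^2}$ satisfies $0\le H_n\le x^2$ and $H_n''\ge2\av{|\nabla\phi_n|^2}$. Hence, for $x\le1/2$,
\begin{equation}\label{energy}
\int_0^x\av{|\nabla\phi_n|^2}\le\tfrac12H_n'(x)\le\frac{H_n(2x)}{2x}\le2x .
\end{equation}
By Fatou's lemma, $\phi$ has finite energy per period cell. Since $\av\phi$ is convex and nondecreasing, the charge per unit area is at most $\av\phi'(1)<\infty$. This proves (F3), so $(\phi,f)$ is a flow.

It remains to verify the boundary condition. Let $\eta$ be a periodic weight supported in $S$ and put
\[
\Pi^n_\eta=\av{i_nu_n-\tfrac12(\partial_x\phi_n)^2+\tfrac12|\np\phi_n|^2}_\eta .
\]
For large $n$ we have $\partial_x\phi_n(0,\cdot)=i_n/n\in[0,1]$ on the support of $\eta$. Therefore $\Pi_\eta^n(0)\ge-\av{i_n}_\eta/(2n)\ge-C/n$. By \eqref{momn} and \eqref{energy},
\[
\Pi^n_\eta(x)\ge-C/n-Cx\qquad\text{for }0<x\le1/2,
\]
with $C$ depending only on $\eta$ and the lattice. Letting $n\to\infty$ and then $x\searrow0$, we get $\Pi_\eta(0+)\ge0$. Lemma~\ref{lem:cathode} gives $a_\eta=0$. Since $\eta$ is arbitrary and $\phi/x\le1$, the field vanishes on $S$.
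\end{proof}

\begin{corollary}\label{cor:main}
Let $S$ be open and $\Z^2$-periodic, with area fraction $\theta>0$ and $\overline S\ne\R^2$. For every $\delta\le1/8$ there is a $\delta\Z^2$-periodic flow whose field vanishes on $\delta S$ and which does not emit outside $\delta\overline S$. Every such flow satisfies \eqref{twothirds}, with $c>0$ depending only on $S$.
\end{corollary}
\begin{proof}
The set $\delta S$ is $(\theta,\delta)$-thick. Apply Theorems~\ref{thm:exist}, \ref{thm:thick} and~\ref{thm:optimal}, the last one with $U=\R^2\setminus\overline S$.
\end{proof}

\section{Examples}\label{sec:ex}
Consider first a cathode with emitting stripes of width $\theta\delta$ and period $\delta$, where $0<\theta<1$. This is the geometry of the computations in \cite{Chernin20}. If each stripe obeyed the one-dimensional law, the mean current density would be $\theta\JCL$. Corollary~\ref{cor:main} shows instead that it tends to $\JCL$ at the exact rate $\delta^{2/3}$. By Theorem~\ref{thm:thick} the convergence persists when $\theta\to0$, as long as $\delta\theta^{-5/2}\to0$. The mean current density on the stripes themselves then tends to infinity.

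The second example shows that uniqueness requires an absorbing anode. For $0<\lambda\le1/2$ let
\[
\phi=x^{4/3},\qquad f=\tfrac49x^{-2/3}\big((1-\lambda)\,\delta_{\xi=\sqrt{2\phi}\,e_1}+\lambda\,\delta_{\xi=-\sqrt{2\phi}\,e_1}\big).
\]
Conditions (F1)--(F3) hold and the cathode field vanishes. However, a part of the beam is reflected at the anode, so (F4) fails. The current is $(1-2\lambda)\JCL$.

The last example, the classical crossed-field flow, shows that the balance of normal momentum is needed as well. Let $B=-\beta e_3$ with $\beta^2=2\pi^2/(\pi^2+4)$, and let
\[
x(s)=\frac{\beta s-\sin\beta s}\pi,\qquad \xi=(\dot x,\beta x,0),\qquad\phi=\tfrac12|\xi|^2,\qquad0\le s\le\frac\pi\beta .
\]
At $s=\pi/\beta$ we have $x=1$ and $\phi=1$. With $J=\beta^3/\pi$ one finds $\phi_x=Js$ and $\phi_{xx}=J/\dot x$. Thus the cathode field vanishes, and all conditions of Definition~\ref{def:flow} hold except the last equation in (F2). The current is $J\approx0.86\,\JCL$. Theorems~\ref{thm:unique} and~\ref{thm:lower} therefore do not extend to magnetic fields parallel to the plates.

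\begin{thebibliography}{99}

\bibitem{AC}
Ambrosio, L., Cabr\'e, X.: Entire solutions of semilinear elliptic equations in $\R^3$ and a conjecture of De Giorgi.
\newblock J. Amer. Math. Soc. \textbf{13}(4), 725--739 (2000)

\bibitem{BDX}
Bae, M., Duan, B., Xie, C.: Global uniqueness of subsonic flows for the steady Euler--Poisson system.
\newblock Preprint, arXiv:2603.17739 (2026)

\bibitem{BCN}
Berestycki, H., Caffarelli, L., Nirenberg, L.: Further qualitative properties for elliptic equations in unbounded domains.
\newblock Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{25}, 69--94 (1997)

\bibitem{Carleman}
Carleman, T.: Sur une in\'egalit\'e diff\'erentielle dans la th\'eorie des fonctions analytiques.
\newblock C. R. Acad. Sci. Paris \textbf{196}, 995--997 (1933)

\bibitem{Chernin20}
Chernin, D., Lau, Y.Y., Petillo, J.J., Ovtchinnikov, S., Chen, D., Jassem, A., Jacobs, R., Morgan, D., Booske, J.H.: Effect of nonuniform emission on Miram curves.
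\newblock IEEE Trans. Plasma Sci. \textbf{48}(1), 146--155 (2020)

\bibitem{CLL}
Chernin, D., Li, D., Lau, Y.Y.: Limiting current on periodic electron sheets in a planar diode.
\newblock Phys. Plasmas \textbf{31}, 022103 (2024)

\bibitem{Child}
Child, C.D.: Discharge from hot CaO.
\newblock Phys. Rev. (Ser. I) \textbf{32}(5), 492--511 (1911)

\bibitem{DR}
Degond, P., Raviart, P.A.: An asymptotic analysis of the one-dimensional Vlasov--Poisson system: the Child--Langmuir law.
\newblock Asymptotic Anal. \textbf{4}(3), 187--214 (1991)

\bibitem{GR}
Greengard, C., Raviart, P.A.: A boundary-value problem for the stationary Vlasov--Poisson equations: the plane diode.
\newblock Comm. Pure Appl. Math. \textbf{43}(4), 473--507 (1990)

\bibitem{Jassem}
Jassem, A., Chernin, D., Petillo, J.J., Lau, Y.Y., Jensen, A., Ovtchinnikov, S.: Analysis of anode current from a thermionic cathode with a 2-D work function distribution.
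\newblock IEEE Trans. Plasma Sci. \textbf{49}(2), 749--755 (2021)

\bibitem{Langmuir}
Langmuir, I.: The effect of space charge and residual gases on thermionic currents in high vacuum.
\newblock Phys. Rev. \textbf{2}, 450--486 (1913)

\bibitem{Lau01}
Lau, Y.Y.: Simple theory for the two-dimensional Child--Langmuir law.
\newblock Phys. Rev. Lett. \textbf{87}, 278301 (2001)

\bibitem{LCHZ}
Lau, Y.Y., Chernin, D.P., Heri, Y., Zhang, P.: Solution to an unsolved problem in diodes: Limiting current for small emission area and low emission energy.
\newblock Preprint, arXiv:2607.24590 (2026)

\bibitem{LLC}
Lau, Y.Y., Li, D., Chernin, D.P.: On the Child--Langmuir law in one, two, and three dimensions.
\newblock Phys. Plasmas \textbf{30}, 093104 (2023)

\bibitem{Poupaud}
Poupaud, F.: Boundary value problems for the stationary Vlasov--Maxwell system.
\newblock Forum Math. \textbf{4}, 499--527 (1992)

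\bibitem{RJL}
Rokhlenko, A., Jensen, K., Lebowitz, J.L.: Space charge effects in field emission: one dimensional theory.
\newblock arXiv:0910.5703 (2009)

\bibitem{RL}
Rokhlenko, A., Lebowitz, J.L.: Space-charge-limited 2D electron flow between two flat electrodes in a strong magnetic field.
\newblock Phys. Rev. Lett. \textbf{91}, 085002 (2003)

\bibitem{UL}
Umstattd, R.J., Luginsland, J.W.: Two-dimensional space-charge-limited emission: beam-edge characteristics and applications.
\newblock Phys. Rev. Lett. \textbf{87}, 145002 (2001)

\end{thebibliography}
\end{document}
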